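\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Reach}{\operatorname{Reach}}

\begin{document}

\title{Decidability for timed automata with one real parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that reachability is decidable for timed automata with two clocks and one parameter ranging over the rationals or the reals. Building on the uniform treatment of continued fractions by Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit, we prove that the parameter values for which the target can be reached are recognized by a finite automaton reading their continued fraction expansions. It follows that the first-order theory of all these parameter sets is decidable. With three clocks we prove undecidability, even if only one clock is compared with the parameter. This settles all remaining combinations of parametric and non-parametric clocks for a single rational or real parameter.
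\end{abstract}

\maketitle

\section{Introduction}

Reachability in a timed automaton with rational constants is decidable by the region construction of Alur and Dill \cite{AD}. In 1993, Alur, Henzinger and Vardi \cite{AHV} asked what happens when some constants are replaced by unknown parameters, and one has to decide whether the target is reachable for some choice of their values. Call a clock \textbf{parametric} if it is compared with a parameter. They showed that three parametric clocks make the problem undecidable. Much of the later work has tried to locate the exact boundary.

For a single \emph{integer} parameter, the boundary is well understood. In discrete time, Bundala and Ouaknine \cite{BO} proved decidability for two parametric clocks and any number of other clocks, and G\"oller and Hilaire \cite{GH} showed that this problem is EXPSPACE-complete. Bene\v{s}, Bezd\v{e}k, Larsen and Srba \cite{BBLS} proved undecidability for three parametric clocks. They also proved decidability for one parametric clock in dense time.

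Less is known when the parameter is \emph{rational} or \emph{real}. Miller \cite{Miller} proved decidability for automata with only one clock. He proved undecidability for three parametric clocks, and for one parametric clock together with three non-parametric ones. Writing $(j,k)$ for $j\geq1$ parametric and $k$ non-parametric clocks, this leaves the cases
\[
(1,1),\qquad (2,0),\qquad (1,2),\qquad (2,1).
\]
They are among the open cases collected in Andr\'e's survey \cite{Andre}, and to our knowledge none has been settled for one parameter. In this paper we settle all four.

Let $\cA$ be a timed automaton whose guards compare clocks with terms $a+bp$, where $a,b\in\Z$ and $p$ is the parameter. Time is dense, and guards may be strict. We denote by $\Reach(\cA)$ the set of all real $\alpha>0$ such that the final location is reachable when $p=\alpha$.\footnote{The value $p=0$ gives an ordinary timed automaton and can be checked separately.}

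\begin{thmA}
Given an automaton $\cA$ with two clocks and one parameter, it is decidable whether $\Reach(\cA)$ is non-empty, and whether it contains a rational number.
\end{thmA}

The results on integer parameters do not apply here, since clearing the denominator of $\alpha=m/n$ produces two unknown integers. The sets $\Reach(\cA)$ can indeed depend on both of them. Consider the automaton with a loop that resets $x$ when $x=p$, a loop that resets $y$ when $y=1$, and an exit guarded by $x=p\wedge y=1$. Its parameter set is $\Q_{>0}$. By counting the resets of $y$ modulo $2$, we obtain the set of positive rationals with odd numerator. So the answer to a synthesis problem cannot in general be a finite union of intervals.

There is nevertheless always a finite answer. Run the subtractive Euclidean algorithm on $(\alpha,1)$. Write $\U$ when the first entry is reduced, $\V$ when the second is reduced, and $\Box$ forever once the two are equal. We call the resulting infinite word $e(\alpha)$. If $\alpha=[a_0;a_1,a_2,\dots]$ is irrational, then $e(\alpha)=\U^{a_0}\V^{a_1}\U^{a_2}\cdots$.

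\begin{thmB}
Given an automaton $\cA$ with two clocks and one parameter, one can compute a deterministic finite automaton $\mathcal B$ such that for every real $\alpha>0$,
\[
\alpha\in\Reach(\cA)\quad\text{if and only if}\quad \mathcal B\text{ accepts a prefix of }e(\alpha).
\]
\end{thmB}

Theorem B yields considerably more than Theorem A. Let
\[
\mathcal M:=\big(\R_{>0},<,\Q_{>0},\N_{>0},(\Reach(\cA))_{\cA},(r)_r\big),
\]
where $\cA$ ranges over all automata with two clocks and one parameter, and $r$ ranges over the positive rationals and quadratic irrationals.

\begin{thmC}
The first-order theory of $\mathcal M$ is decidable.
\end{thmC}

For example, we can decide whether some parameter value avoids the target, whether $\Reach(\cA)$ contains an interval, and whether $\Reach(\cA)\subseteq\Reach(\cA')$. None of this survives the addition of a clock.

\begin{thmD}
It is undecidable whether $\Reach(\cA)$ is non-empty, and whether it contains a rational number, for automata $\cA$ with one parameter, one parametric clock and two non-parametric clocks.
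\end{thmD}

Adding unused clocks, or unreachable edges that mention $p$, extends Theorem D to all larger cases. Hence \emph{for one rational or real parameter and $j\geq 1$, the case $(j,k)$ is decidable if and only if $j+k\leq2$.}

The idea behind Theorems B and C comes from Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit \cite{Sturmian}. They decide the common theory of the structures $(\R,<,+,\Z,\alpha\Z)$ by giving the continued fraction of $\alpha$ to an automaton as input, so that one automaton serves all irrational $\alpha$ at once. A single step of a two-clock automaton is definable in their structures. Reachability, however, is a transitive closure, so their theorem does not apply directly. We construct an automaton that computes this closure while it reads the continued fraction. Berth\'e, Karimov and Vahanwala \cite{BKV} proved a related uniformity result for finite automata running along Sturmian words.

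We use two further known ideas. The first is to replace two clocks by one register holding their difference, as in Haase, Ouaknine and Worrell \cite{HOW} and in \cite{BO}. The second is to realize a step of the Euclidean algorithm by passing to a subinterval, which is the simplest case of Rauzy induction \cite{Rauzy}. The main difficulty is that a delay can move the register to any point of an interval, so a run does not follow the orbit of a rotation. Section \ref{sec:windows} introduces a finite collection of relations that can express such moves, and Section \ref{sec:recognizing} shows that it is stable under the induction. Sections \ref{sec:uniform} and \ref{sec:decidability} prove Theorems A, B and C. Section \ref{sec:three} proves Theorem D.

\section{Preliminaries}

Throughout, $\bowtie$ stands for a comparison symbol. We compose binary relations from left to right: $\rho\circ\rho'$ is the set of $(t,t'')$ such that $(t,t')\in\rho$ and $(t',t'')\in\rho'$ for some $t'$.

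\subsection{$\omega$-regular structures}
A set of infinite words is \textbf{$\omega$-regular} if a B\"uchi automaton accepts it. Tuples of words are read in parallel. A structure whose elements are infinite words is \textbf{$\omega$-regular} if its domain and its relations are.

\begin{fact}[B\"uchi \cite{Buechi}; see {\cite[Section 2.1]{Sturmian}}]\label{fact:buechi}
Given a first-order sentence, and B\"uchi automata for the domain of an $\omega$-regular structure and for the relations occurring in the sentence, one can decide whether the sentence holds.
\end{fact}

\subsection{Parametric timed automata}
A \textbf{term} is an expression $a+bp$ with $a,b\in\Z$. A \textbf{guard} is a conjunction of conditions $x\bowtie c$, where $x$ is a clock, $c$ is a term, and ${\bowtie}\in\{<,\leq,=,\geq,>\}$. An \textbf{automaton with one parameter} consists of finitely many clocks, finitely many locations, an initial and a final location, and finitely many edges. Each edge has a source, a target, a guard, and a set of clocks to be reset.

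Fix a value $p=\alpha$. A configuration consists of a location and a non-negative real value for each clock. A run starts in the initial location with all clocks at $0$. It may let time pass, which adds the same non-negative amount to every clock. It may also take an edge whose guard is true, which sets the specified clocks to $0$.

\begin{fact}[Alur and Dill \cite{AD}]\label{fact:AD}
Given $\cA$ and a positive rational $\alpha$, one can decide in polynomial space whether $\alpha\in\Reach(\cA)$.
\end{fact}

\subsection{Euclidean codings}
For real $u,v>0$, define an infinite word $e(u,v)$ over $\{\U,\V,\Box\}$ by
\[
e(u,v)=\begin{cases}
\U\,e(u-v,v)&\text{if }u>v,\\
\V\,e(u,v-u)&\text{if }u<v,\\
\Box^\omega&\text{if }u=v.
\end{cases}
\]
This word depends only on $u/v$, and $e(\alpha)=e(\alpha,1)$. It is the Stern--Brocot coding of $\alpha$. We recall its standard properties; see \cite[Sections 4.5 and 6.7]{GKP} and \cite[Chapter X]{HW}.

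\begin{fact}\label{fact:euclid}
\begin{enumerate}
\item The map $e$ sends $\Q_{>0}$ bijectively to $\{\U,\V\}^*\Box^\omega$. It sends the positive irrationals bijectively to the words in $\{\U,\V\}^\omega$ containing both letters infinitely often.
\item The order on $\R_{>0}$ corresponds to the lexicographic order with $\V<\Box<\U$.
\item If $\alpha$ is rational or quadratic, then $e(\alpha)$ is ultimately periodic, and its preperiod and period can be computed.
\item If $u/v$ is irrational, then the pairs $(u_n,v_n)$ produced by the algorithm tend to $(0,0)$.
\end{enumerate}
\end{fact}

Set
\[
M_\U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad M_\V=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
and let $M_w$ be the corresponding product for $w\in\{\U,\V\}^*$. The word $e(\alpha)$ begins with $w$ if and only if
\begin{equation}\label{eq:cone}
(\alpha,1)^{T}=M_w\,(u,v)^{T}\quad\text{for some }u,v>0.
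\end{equation}
In this case $e(\alpha)=w\,e(u,v)$.

\section{Window systems}\label{sec:windows}

We now introduce finite descriptions of graphs on $Q\times[0,u+v)$, where $Q$ is a finite set. The descriptions will not mention the values of $u$ and $v$.

\subsection{Elementary relations}
A \textbf{window} is an interval $W=[a,a+l)$ with $l>0$. The \textbf{offset} of $t\in W$ is $t-a$. The two \textbf{cells} of $W$ are
\[
W^\bullet:=\{a\},\qquad W^\circ:=(a,a+l).
\]
A \textbf{frame} is a finite family of named windows, each of which has one of two sorts, such that windows of the same sort have the same length. Windows with different names may overlap.

\begin{defi}
Let $W,W'$ be windows of a frame. The \textbf{elementary relations from $W$ to $W'$} are
\begin{enumerate}
\item the \textbf{products} $C\times C'$, where $C$ is a cell of $W$ and $C'$ is a cell of $W'$;
\item if $W$ and $W'$ have the same sort, the \textbf{comparisons}
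\[
[W\bowtie W']:=\{(t,t')\in W^\circ\times W'^\circ\ :\ t-\min W\bowtie t'-\min W'\}
\]
for ${\bowtie}\in\{<,=,>\}$.
\end{enumerate}
\end{defi}

We regard each elementary relation as having a name, formed from the names of its windows. We write $\langle W\bowtie W'\rangle$ for the comparison of offsets on all of $W\times W'$. This is the union of $[W\bowtie W']$ with one product, namely $W^\bullet\times W'^\circ$ for $<$, $W^\bullet\times W'^\bullet$ for $=$, and $W^\circ\times W'^\bullet$ for $>$.

\begin{lem}\label{lem:compose}
Let $\rho$ be elementary from $W$ to $E$, and let $\rho'$ be elementary from $E$ to $W'$. Then $\rho\circ\rho'$ is empty or elementary from $W$ to $W'$. Which case occurs, and a name for the result, can be read off from the names of $\rho$ and $\rho'$.
\end{lem}
\begin{proof}
Each elementary relation is contained in a product of two cells and projects onto both. For comparisons this holds because an open interval has no least or greatest element.

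If $\rho$ and $\rho'$ use different cells of $E$, the composition is empty. Suppose they use the same cell. If one of them is a product, the composition is the product of the two outer cells. Otherwise both are comparisons, and $W,E,W'$ have the same sort. Then equality acts as the identity. Two comparisons $<$ compose to $<$ by density, and likewise for $>$. Finally, $<$ and $>$ compose in either order to $W^\circ\times W'^\circ$.
\end{proof}

Let $Q$ be a finite set. A \textbf{rule} is a triple $(q,\rho,q')$, where $q,q'\in Q$ and $\rho$ is the name of a relation. It gives an edge from $(q,t)$ to $(q',t')$ for every $(t,t')\in\rho$. We say that the vertex $(q,t)$ lies \textbf{over} $t$.

Let $T$ be a set of rules with elementary relations, and let $\mathcal E$ be a set of windows of the frame. To \textbf{saturate $T$ through $\mathcal E$}, repeatedly add the rule $(q,\rho\circ\rho',q'')$ whenever $(q,\rho,q')$ and $(q',\rho',q'')$ are present, $\rho$ ends in a window of $\mathcal E$, $\rho'$ starts in that window, and the composition is non-empty. By Lemma \ref{lem:compose}, this is a terminating computation on names. For a fixed frame it takes time polynomial in $|Q|$.

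\begin{lem}\label{lem:saturate}
Suppose that each window in $\mathcal E$ is disjoint from every other window of the frame. Then the saturation of $T$ has an edge from $(q,t)$ to $(q',t')$ if and only if $T$ has a path of positive length from $(q,t)$ to $(q',t')$ whose inner vertices all lie over $\bigcup\mathcal E$.
\end{lem}
\begin{proof}
Each edge given by an added rule is obtained by joining two earlier edges at a vertex over $\bigcup\mathcal E$. By induction it comes from such a path.

Conversely, suppose an inner vertex of a path lies over $E\in\mathcal E$. By disjointness, the rule used to enter this vertex ends in $E$, and the rule used to leave it starts in $E$. The two edges can therefore be replaced by one edge of the saturation. Repeat this until no inner vertex is left.
\end{proof}

\subsection{The frame of a pair}
Let $u,v>0$ and $D:=[0,u+v)$. The \textbf{frame of $(u,v)$} consists of the left and right ends of $D$ of lengths $u$ and $v$:
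\[
L_u:=[0,u),\qquad R_u:=[v,u+v),\qquad L_v:=[0,v),\qquad R_v:=[u,u+v).
\]
The first two windows have one sort, and the last two have the other. We also need the two \textbf{drifts}
\[
\Delta_u:=\{(t,t')\in D^2: t<t'<t+u\},\qquad \Delta_v:=\{(t,t')\in D^2: t<t'<t+v\}.
\]
These definitions are symmetric in $u$ and $v$.

\begin{defi}
A \textbf{window system} $\cS$ consists of a finite set $Q$, distinct states $q_0,q_f\in Q$, and a set of rules. Each rule names an elementary relation of the frame above or a drift. For $u,v>0$, let $G(\cS;u,v)$ be the resulting graph on $Q\times D$. We say that $\cS$ \textbf{accepts} $(u,v)$ if this graph has a path from $(q_0,0)$ to $(q_f,0)$.
\end{defi}

The number of names is an absolute constant. So there are only $2^{O(|Q|^2)}$ window systems on $Q$.

The longer of the two drifts can always be expressed by elementary relations.

\begin{lem}\label{lem:drift}
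If $u\geq v$, then
\[
\Delta_u=\langle L_u<L_u\rangle\cup\langle R_u<R_u\rangle\cup\langle L_v>R_v\rangle.
\]
\end{lem}
\begin{proof}
Let $(t,t')\in\Delta_u$. If $t'<u$, both points lie in $L_u$. If $t\geq v$, both lie in $R_u$. Otherwise $t\in L_v$ and $t'\in R_v$, and the inequality $t>t'-u$ compares their offsets.

Conversely, the first two relations are contained in $\Delta_u$ because their windows have length $u$. A pair in the third satisfies $t<v\leq u\leq t'<t+u$.
\end{proof}

\section{Recognizing reachability in window systems}\label{sec:recognizing}

The following theorem is the core of the paper. Its automaton uses window systems as states.

\begin{thm}\label{thm:windows}
Given a window system $\cS$ on $Q$, one can compute a deterministic finite automaton $\mathcal B_\cS$ such that for all $u,v>0$, the system $\cS$ accepts $(u,v)$ if and only if $\mathcal B_\cS$ accepts a prefix of $e(u,v)$. Its states have descriptions of length $O(|Q|^2)$. Transitions and acceptance can be computed in time polynomial in $|Q|$.
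\end{thm}

We first carry out one step of the Euclidean algorithm on a system, without enlarging $Q$.

\begin{lem}\label{lem:step}
From $\cS$ one can compute in polynomial time a window system $\cS^\U$, with the same $Q,q_0,q_f$, such that the following holds whenever $u>v$. Two vertices over $[0,u)$ are joined by an edge of $G(\cS^\U;u-v,v)$ if and only if they are joined in $G(\cS;u,v)$ by a path of positive length whose inner vertices all lie over $[u,u+v)$.

Symmetrically, there is a system $\cS^\V$ for the case $u<v$.
\end{lem}
\begin{proof}
Put $u'=u-v$, $v'=v$, $D'=[0,u)$ and $E=[u,u+v)$. The frame of $(u',v')$ is
\[
L_{u'}=[0,u-v),\qquad R_{u'}=[v,u),\qquad L_{v'}=[0,v),\qquad R_{v'}=[u-v,u).
\]
Add $E$ to this frame, with the sort of $L_{v'}$ and $R_{v'}$. Note that $E$ is disjoint from the other four windows. The old windows are
\begin{equation}\label{eq:split}
L_v=L_{v'},\qquad R_v=E,\qquad L_u=L_{u'}\cup R_{v'},\qquad R_u=R_{u'}\cup E.
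\end{equation}
In each of the two unions, a window of length $u'$ is immediately followed by one of length $v'$. We now rewrite every relation of $\cS$ over the new frame.

\emph{Products.} By \eqref{eq:split}, each old cell is a union of new cells. Hence each old product is a union of new products.

\emph{Comparisons.} Comparisons between $L_v$ and $R_v$ only need to be renamed. Let $W,W'\in\{L_u,R_u\}$, and write $W=W_1\cup W_2$ and $W'=W_1'\cup W_2'$ as in \eqref{eq:split}. Then $W^\circ$ consists of the cells $W_1^\circ,W_2^\bullet,W_2^\circ$. Their offsets in $W$ fill $(0,u')$, $\{u'\}$ and $(u',u)$ respectively, and the same is true for $W'$. For $i=1,2$, the restriction of $[W\bowtie W']$ to $W_i^\circ\times W_i'^\circ$ is $[W_i\bowtie W_i']$. On each of the other seven products of cells, the comparison is always true or always false. So $[W\bowtie W']$ is a union of new elementary relations.

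\emph{Drifts.} By Lemma \ref{lem:drift}, the drift $\Delta_u$ is a union of old elementary relations, which we have just dealt with. For the other drift we have
\[
\Delta_v=\Delta_{v'}\cup\langle E<E\rangle\cup\langle R_{v'}>E\rangle,
\]
where $\Delta_{v'}$ is the drift on $D'$. Indeed, a pair $(t,t')\in\Delta_v$ that is not in $(D')^2$ has $t'\in E$. Then either $t\in E$, or $u-v\leq t'-v<t<u$ and so $t\in R_{v'}$. On $R_{v'}\times E$, the condition $t<t'$ is automatic, and $t'<t+v$ says that the offset of $t$ exceeds that of $t'$. On $E\times E$, the condition $t'<t+v$ is automatic.

Each of these identities holds, with the same names, for all $u>v$. We have thus described $G(\cS;u,v)$ by elementary rules over five windows, together with rules for $\Delta_{v'}$. The latter give no edges at vertices over $E$. Saturate the elementary rules through $\{E\}$, delete all rules that start or end in $E$, and keep the rules for $\Delta_{v'}$. After dropping the primes from the names, we obtain a window system $\cS^\U$. It has the required property by Lemma \ref{lem:saturate}.

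Exchanging the roles of $u$ and $v$ gives $\cS^\V$.
\end{proof}

\begin{lem}\label{lem:equal}
Whether $\cS$ accepts $(u,u)$ is independent of $u$, and can be decided in polynomial time.
\end{lem}
\begin{proof}
When $u=v$, the frame reduces to two disjoint windows $L=[0,u)$ and $R=[u,2u)$, to which we give the same sort. Both drifts are unions of elementary relations by Lemma \ref{lem:drift}. Saturate through $\{L,R\}$. By Lemma \ref{lem:saturate}, the system accepts $(u,u)$ if and only if the saturation contains $(q_0,L^\bullet\times L^\bullet,q_f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:windows}]
Whatever $u$ and $v$ are, the only cells containing $0$ are $L_u^\bullet$ and $L_v^\bullet$. A named relation therefore contains $(0,0)$ if and only if it is a product of two cells from this list. Call a system \textbf{successful} if $q_f$ can be reached from $q_0$ using only rules with such relations. A successful system accepts every pair.

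The states of $\mathcal B_\cS$ are the window systems with the given $Q,q_0,q_f$, together with an accepting sink and a rejecting sink. The initial state is $\cS$. From a system $\mathcal T$, the letters $\U$ and $\V$ lead to $\mathcal T^\U$ and $\mathcal T^\V$. The letter $\Box$ leads to the accepting sink if $\mathcal T$ accepts $(1,1)$, and to the rejecting sink otherwise. The accepting states are the accepting sink and the successful systems.

Fix $u,v>0$. As long as $\Box$ has not occurred, let $(u_n,v_n)$ be the pair and $\cS_n$ the state after $n$ letters of $e(u,v)$. Applying Lemma \ref{lem:step} repeatedly gives two facts.
\begin{enumerate}
\item Every path in $G(\cS_n;u_n,v_n)$ can be expanded to a path in $G(\cS;u,v)$ with the same endpoints.
\item Given a path from $(q_0,0)$ to $(q_f,0)$ in $G(\cS;u,v)$, deleting all vertices that do not lie over $[0,u_n+v_n)$ leaves a path in $G(\cS_n;u_n,v_n)$.
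\end{enumerate}
Thus $\cS$ accepts $(u,v)$ if and only if $\cS_n$ accepts $(u_n,v_n)$. Together with Lemma \ref{lem:equal}, this shows that if $\mathcal B_\cS$ accepts a prefix of $e(u,v)$, then $\cS$ accepts $(u,v)$.

For the converse, fix a path from $(q_0,0)$ to $(q_f,0)$ in $G(\cS;u,v)$. If $u/v$ is rational, then $u_n=v_n$ for some $n$, and the next letter leads to the accepting sink. If $u/v$ is irrational, then $u_n+v_n\to0$ by Fact \ref{fact:euclid}. The path is finite, so for large $n$ the only point of $[0,u_n+v_n)$ that it can visit is $0$. By (2), the system $\cS_n$ is successful.

The complexity bounds follow from Lemmas \ref{lem:step} and \ref{lem:equal}.
\end{proof}

\section{The uniform regularity of two-clock reachability}\label{sec:uniform}

In this section we prove Theorem B. Fix an automaton $\cA$ with clocks $x,y$. Let $\Lambda$ consist of $0$ and the terms occurring in $\cA$. Let $h\geq1$ bound the absolute values of their coefficients, and let $|\cA|$ be the size of $\cA$.

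Let $Z$ be the finite set of positive rationals at which two distinct terms of $\Lambda$ take the same value. Call $w\in\{\U,\V\}^*$ \textbf{critical} if it is a prefix of $e(r)$ for some $r\in Z$. There are finitely many critical words. Let $\Omega$ be the finite set of non-critical words in $\{\U,\V\}^*$ all of whose proper prefixes are critical. For each $\alpha>0$, either $e(\alpha)$ begins with a unique word of $\Omega$, or $e(\alpha)=w\Box^\omega$ with $w$ critical.

Theorem B rests on the following lemma.

\begin{lem}\label{lem:translate}
For each $w\in\Omega$ one can compute, in time polynomial in $|\cA|$ and $h$, a window system $\cS_w$ such that whenever $\alpha,u,v$ satisfy \eqref{eq:cone},
\[
\alpha\in\Reach(\cA)\quad\text{if and only if}\quad\cS_w\text{ accepts }(u,v).
\]
\end{lem}

\begin{proof}[Proof of Theorem B]
The automaton $\mathcal B$ remembers its input as long as that input is a critical word. If it reads $\Box$ after a critical word $w$, the input determines a single rational $\alpha$. It then moves to an accepting or a rejecting sink according to whether $\alpha\in\Reach(\cA)$, which we precompute by Fact \ref{fact:AD}. Once it has read a word $w\in\Omega$, it continues as the automaton $\mathcal B_{\cS_w}$ of Theorem \ref{thm:windows}. In this case $e(\alpha)=w\,e(u,v)$, so correctness follows from Lemma \ref{lem:translate}.
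\end{proof}

It remains to prove Lemma \ref{lem:translate}. We begin by expressing the terms in the basis $u,v$.

\begin{lem}\label{lem:cone}
Let $w\in\Omega$. Under the substitution \eqref{eq:cone}, each difference of two terms of $\Lambda$ becomes $mu+nv$, where $m,n\in\Z$ depend only on $w$ and the two terms. Moreover, $mn\geq0$ and $|m|,|n|=O(h^2)$.
\end{lem}
\begin{proof}
The matrix $M_w$ has integer entries, which gives $m$ and $n$. Suppose that $mn<0$. Then $mu+nv=0$ for some $u,v>0$, and we may scale this pair so that \eqref{eq:cone} holds for some $\alpha$. The two terms are distinct and agree at $\alpha$. Hence $\alpha\in Z$ and $w$ is critical, a contradiction.

Each $r\in Z$ has numerator and denominator at most $2h$. Run the Euclidean algorithm on these two integers. For each prefix $w'\in\{\U,\V\}^*$ of $e(r)$, they are the image under $M_{w'}$ of a pair of positive integers. So the entries of $M_{w'}$ are at most $2h$ for every critical $w'$, and those of $M_w$ are at most $4h$. The bound follows.
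\end{proof}

The same argument shows that critical words have length at most $4h$.

\begin{proof}[Proof of Lemma \ref{lem:translate}]
Fix $w\in\Omega$. By Lemma \ref{lem:cone}, the order of the terms in $\Lambda$ is the same for all $\alpha$ satisfying \eqref{eq:cone}. Every construction below depends only on this order and on coefficients with respect to $u,v$.

\medskip
\noindent\emph{Step 1: Bounding the clocks.}
Add a new final location, entered from the old one by an edge that resets both clocks. Then split each edge that resets both clocks into two edges. The first has the original guard and resets $x$. The second has guard $x=0$ and resets $y$. Now every edge resets at most one clock, and the final location is entered with $x=y=0$.

Let $\kappa:=\max\Lambda+u+v$. We use a standard device to keep the clocks in $[0,\kappa]$. Add to the locations one flag for each clock, initially unset. When a clock equals $\kappa$, a new edge may reset it and set its flag. A reset of that clock by an old edge clears the flag. While the flag is set, conditions on that clock are replaced by their truth values at $\kappa$.

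An unflagged clock has its original value. A flagged clock has original value at least $\kappa$, which exceeds every term. So the new automaton reaches the final location only if the old one does. Conversely, a run of the old automaton has finite duration. Inserting a new reset whenever a clock reaches $\kappa$ turns it into a run of the new automaton with both clocks in $[0,\kappa]$. From now on we consider only such runs.

\medskip
\noindent\emph{Step 2: Passing to one register.}
The non-negative terms of $\Lambda$, together with $\kappa$, divide $[0,\kappa]$ into points and open intervals. Call these \textbf{pieces}, and order them from left to right. By Lemma \ref{lem:cone}, the length of each open piece is $mu+nv$ with $m,n\in\N$ not both zero. Every guard has a constant truth value on a product $I\times J$ of pieces.

We define a machine with control states $(\ell,I,J)$, where $\ell$ is a location and $I,J$ are pieces. It has one real register $z$. The configuration $(\ell,I,J,z)$ stands for the set of clock values
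\[
\Sigma(I,J,z):=\{(x,y)\in I\times J\ :\ x-y=z\}.
\]
The machine starts in the initial location with $I=J=\{0\}$ and $z=0$. From $(\ell,I,J,z)$ it can move as follows. In (b)--(d), an edge from $\ell$ to $\ell'$ is given whose guard is true on $I\times J$.
\begin{itemize}
\item[(a)] Go to $(\ell,I',J',z)$, provided that $I'\geq I$, $J'\geq J$ and $z\in I'-J'$.
\item[(b)] If the edge resets nothing, go to $(\ell',I,J,z)$.
\item[(c)] If it resets $x$, go to $(\ell',\{0\},J,z')$ for any $z'\in(z-I)\cap(-J)$.
\item[(d)] If it resets $y$, go to $(\ell',I,\{0\},z')$ for any $z'\in(z+J)\cap I$.
\end{itemize}
Every run of the timed automaton gives a run of this machine, by recording the pieces containing $x$ and $y$ and the difference $x-y$.

For the converse we prove the following by induction: if the machine reaches $(\ell,I,J,z)$, then $\Sigma(I,J,z)$ is non-empty, and the timed automaton reaches $\ell$ with \emph{every} pair of clock values in it. This is clear initially and is preserved by (b). In (a), the new set is non-empty because $z\in I'-J'$. If $(I',J')\neq(I,J)$, then one of the two pieces has strictly increased. So every point of $\Sigma(I',J',z)$ lies later on the line $x-y=z$ than every point of $\Sigma(I,J,z)$, and is reached by a delay. In (c), the point $(z-z',-z')$ belongs to $\Sigma(I,J,z)$. The edge takes it to $(0,-z')$, which is the only point of $\Sigma(\{0\},J,z')$. Case (d) is symmetric.

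Hence $\alpha\in\Reach(\cA)$ if and only if the machine reaches the final location with both flags unset, $I=J=\{0\}$ and $z=0$.

\medskip
\noindent\emph{Step 3: Simplifying the moves.}
The moves (a)--(d) are built from tests $z\bowtie c$ with $c\in\Z u+\Z v$, and from additions of an arbitrary element of $K$, where $K$ is a piece or the negative of a piece. Using intermediate control states, we reduce them to three kinds of operation:
\begin{itemize}
\item[(i)] add or subtract $u$ or $v$;
\item[(ii)] add an arbitrary element of $(0,u)$, or of $(0,v)$;
\item[(iii)] test whether $z$ is negative, zero or positive.
\end{itemize}
Adding $c\in\Z u+\Z v$ is a fixed sequence of operations (i). To test $z\bowtie c$, subtract $c$, test the sign, and add $c$ back. To add an arbitrary element of $(c,c+mu+nv)$, add $c$, then $m$ elements of $(0,u)$, and then $n$ elements of $(0,v)$.

Each move takes $O(h^2)$ operations and begins with $|z|\leq\kappa$. We can therefore compute an integer $B=O(h^2)$ such that $|z|\leq B(u+v)$ throughout every run.

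\medskip
\noindent\emph{Step 4: Passing to windows.}
Write $z=k(u+v)+t$ with $t\in[0,u+v)$ and $k\in\Z$. Since $|k|\leq B$, we can store $k$ in the control state. The operations involving $v$ act on $t$ by the following relations.
\[
\begin{array}{l|c|c}
 & k\text{ unchanged} & k\text{ increased by }1\\ \hline
\text{add }v & \langle L_u=R_u\rangle & \langle R_v=L_v\rangle\\
\text{add an element of }(0,v) & \Delta_v & \langle R_v>L_v\rangle
\end{array}
\]
For the last entry, suppose that $0<\eta<v$ and $t+\eta\geq u+v$. Then $t\in R_v$. As $\eta$ varies, the new value $t+\eta-u-v$ ranges over exactly $[0,t-u)$, the points of $L_v$ whose offset is smaller than the offset of $t$ in $R_v$.

Subtracting $v$ uses the converses of the relations in the first row, with $k$ unchanged or decreased by $1$. The operations involving $u$ are symmetric. The identity on $[0,u+v)$ is
\[
(L_u^\bullet\times L_u^\bullet)\ \cup\ [L_u=L_u]\ \cup\ \langle R_v=R_v\rangle,
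\]
and its first part is the case $t=0$. The sign of $z$ is determined by $k$ and by whether $t=0$. So sign tests and changes of control state can also be expressed by elementary rules.

This gives the window system $\cS_w$. Its states $q_0$ and $q_f$ are the initial and final control states from Step 2, with $k=0$. All four steps take time polynomial in $|\cA|$ and $h$.
\end{proof}

\section{Decidability results}\label{sec:decidability}

We can now deduce the decidability statements of the introduction.

\begin{proof}[Proof of Theorem C]
Identify $\alpha$ with $e(\alpha)$. By Fact \ref{fact:euclid}, the domain and the order of $\mathcal M$ are $\omega$-regular. The sets $\Q_{>0}$ and $\N_{>0}$ become $\{\U,\V\}^*\Box^\omega$ and $\U^*\Box^\omega$. Each constant becomes a computable ultimately periodic word. By Theorem B, the set $\Reach(\cA)$ becomes the set of words in the domain that have a prefix in a given regular language, and we can compute a B\"uchi automaton for it. Now apply Fact \ref{fact:buechi}.
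\end{proof}

Theorem A is a special case of Theorem C. A direct argument also gives a complexity bound.

\begin{cor}\label{cor:space}
Let $\cA$ have two clocks and one parameter. If $\Reach(\cA)$ is non-empty, then it contains a rational number. Non-emptiness is in {\rm EXPSPACE} when the coefficients are written in binary, and in {\rm PSPACE} when they are written in unary.
\end{cor}
\begin{proof}
Every word in $\{\U,\V\}^*\cup\{\U,\V\}^*\Box$ is a prefix of $e(\alpha)$ for some rational $\alpha$. By Theorem B and the construction of $\mathcal B$, the set $\Reach(\cA)$ is non-empty if and only if $\mathcal B$ accepts such a word. This proves the first claim.

We guess the word one letter at a time and store only the current state of $\mathcal B$. By Fact \ref{fact:AD}, Theorem \ref{thm:windows} and Lemma \ref{lem:translate}, this takes space polynomial in $|\cA|$ and $h$. Savitch's theorem removes the nondeterminism.
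\end{proof}

\begin{cor}
For automata with two clocks and one parameter ranging over $\N_{>0}$, $\Q_{>0}$ or $\R_{>0}$, one can decide universality, finiteness, inclusion and equality of the parameter sets.
\end{cor}
\begin{proof}
Each property is expressed by a sentence about $\mathcal M$. For finiteness, note that a subset of $\R_{>0}$ is finite if and only if it lies in an interval $[a,b]$ with $a>0$ and has no accumulation point.
\end{proof}

\section{Undecidability for three clocks}\label{sec:three}

We prove Theorem D by simulating a two-counter machine. Such a machine is deterministic and starts with both counters at zero. An instruction either increments a counter, or tests a counter for zero and decrements it if it is positive. Halting is undecidable \cite{Minsky}.

Storing counters in the relative phases of clocks is a familiar technique; see \cite{AHV,Miller}. We save a clock by storing both counters in a single phase difference, at the scales of two consecutive Euclidean remainders.

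The clocks are $x,y,z$, and only $x$ is compared with $p$. Let $\alpha\in(0,1)$ be the value of $p$. Let $N$ be the least integer with $N\alpha\geq1$, and set
\[
\delta:=N\alpha-1\in[0,\alpha).
\]
For $0<a<1$, let $C(a)$ denote the clock values $x=y=0$, $z=1-a$.

\begin{lem}\label{lem:gadgets}
There are fixed automata that, when entered with clock values $C(a)$, behave as follows.
\begin{enumerate}
\item \textbf{Subtract $\alpha$:} the exit is reachable if and only if $a>\alpha$, and it is reached with $C(a-\alpha)$.
\item \textbf{Subtract $\delta$:} the exit is reachable if and only if $a>\delta>0$, and it is reached with $C(a-\delta)$.
\item \textbf{Add $\eta$}, for $\eta\in\{\alpha,\delta\}$\textbf{:} the exit is reachable if and only if $\eta>0$ and $a+\eta<1$, and it is reached with $C(a+\eta)$.
\item \textbf{Measure:} exactly one of several exits is reachable, and it is reached with $C(a)$. Writing $a=k\alpha+s$ with $k\in\N$ and $0\leq s<\alpha$, the exit records whether $k=1$, whether $k$ is odd, and whether $s=0$.
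\end{enumerate}
\end{lem}
\begin{proof}
We measure time from the moment of entry.

(1) Use one edge with guard $x=p\wedge z<1$ that resets $x$ and $y$. It can only be taken at time $\alpha$, when $z=1-(a-\alpha)$.

(2) Use two locations. Both have a loop with guard $x=p\wedge y<1$ that resets $x$. An edge from the first to the second has guard $z=1$ and resets $z$. The exit leaves the second location, has guard $x=p\wedge y>1\wedge z<1$, and resets $x$ and $y$.

A run that lets $x$ exceed $\alpha$ can never exit. So an exiting run takes a loop at each of the times $\alpha,2\alpha,\dots,(N-1)\alpha$, and exits at time $N\alpha=1+\delta$. It resets $z$ at time $a$. At the exit, $y=1+\delta$ and $z=1-(a-\delta)$. The guard therefore holds exactly when $a>\delta>0$.

(3) An edge with guard $z=1$ that resets $x$ and $z$ leads from $C(a)$ to the values $x=z=0$, $y=a$. This is $C(1-a)$ with the roles of $y$ and $z$ exchanged. Apply (1) or (2) with these roles exchanged, which leads to $x=z=0$, $y=a+\eta$. Finish with an edge that has guard $y=1$ and resets $x$ and $y$.

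(4) Reset $x$ repeatedly under the guard $x=p$. Record in the location whether the number of these resets is $0$, $1$, even and at least $2$, or odd and at least $3$. Then take an edge with guard $z=1\wedge x<p$ that resets $z$. This happens at time $a$. The condition $x<p$ forces exactly $k$ resets to have occurred, and so $x=s$. Use two copies of this edge, one also requiring $x=0$ and the other $x>0$. Finally, take an edge with guard $y=1$ that resets $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Given a two-counter machine, we build an automaton $\cA$. It begins with an edge that has guard $x=p\wedge y<1$ and resets $z$, followed by an edge that has guard $y=1$ and resets $x$ and $y$. These edges can be traversed exactly when $\alpha<1$, and they lead to $C(\alpha)$.

Say that $a$ \textbf{represents} the counter values $(m,n)$ if
\begin{equation}\label{eq:represent}
a=(2m+1)\alpha+n\delta,\qquad n\delta<\alpha,\qquad\text{and }\delta>0\text{ if }n>0.
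\end{equation}
Thus $\alpha$ represents $(0,0)$. If \eqref{eq:represent} holds, then measuring gives $k=2m+1$ and $s=n\delta$. In particular, $k=1$ exactly when $m=0$, and $s=0$ exactly when $n=0$. We translate the instructions using Lemma \ref{lem:gadgets}.
\begin{itemize}
\item To increment $m$, add $\alpha$ twice.
\item To increment $n$, add $\delta$, measure, and continue only if $k$ is odd.
\item To test $m$, measure. If $k=1$, take the zero branch. Otherwise subtract $\alpha$ twice and take the other branch.
\item To test $n$, measure. If $s=0$, take the zero branch. Otherwise subtract $\delta$ and take the other branch.
\end{itemize}
The halting instruction is the final location.

Each completed instruction preserves \eqref{eq:represent} with the correct counter values. This is immediate except for the increment of $n$. There the addition succeeds only if $\delta>0$. Since $n\delta<\alpha$ and $\delta<\alpha$, we have $(n+1)\delta<2\alpha$. The new value of $k$ is therefore $2m+1$ if $(n+1)\delta<\alpha$, and $2m+2$ otherwise. The parity test excludes the second case. Consequently, if $\Reach(\cA)$ is non-empty, then the machine halts.

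Conversely, suppose that the machine halts and that its counters never exceed $H$. Choose
\[
N=2H+3,\qquad \delta=\frac1{N(H+1)},\qquad \alpha=\frac{1+\delta}{N}.
\]
Then $(H+1)\delta<\alpha$ and $(N-1)\alpha=1+\delta-\alpha<1$. So $N$ and $\delta$ agree with their earlier definitions for this $\alpha$. For $m,n\leq H$ we have $n\delta<\alpha$ and
\[
\alpha\leq(2m+1)\alpha+n\delta<(2H+2)\alpha=(N-1)\alpha<1.
\]
Hence no gadget blocks, and the rational number $\alpha$ belongs to $\Reach(\cA)$.

Both properties in Theorem D are thus equivalent to the halting of the machine.
\end{proof}

\section{Conclusion and Outlook}

\subsection{Irrational constants}
Miller \cite{Miller} showed that reachability is undecidable for timed automata with irrational constants. Theorem C shows that it is decidable for two clocks and constants in $\Z+\alpha\Z$ when $\alpha$ is quadratic. By Theorem B, the same holds whenever one can decide if a given B\"uchi automaton accepts $e(\alpha)$. We have not determined whether it holds for every computable $\alpha$.

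Our construction uses only that all constants lie in a group with two generators. After rescaling, it also covers two positive parameters $p,q$ when every term has the form $ap+bq$. It does not apply to two parameters together with a non-zero constant.

\subsection{Computational complexity and infinite runs}
The EXPSPACE bound in Corollary \ref{cor:space} agrees with the complexity found in \cite{GH} for an integer parameter. The lower bound there uses additional non-parametric clocks, so it does not show that our bound is optimal.

Finally, the proof of Theorem \ref{thm:windows} uses that a finite path eventually meets the shrinking intervals only at $0$. An infinite run need not have this property. It would be interesting to know whether the parameter values admitting a time-divergent accepting run also form an $\omega$-regular set of continued fractions.

\end{document}
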